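\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\eR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tder}{\partial_t}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{A short proof of the inviscid incompressible limit for a hard--sphere fluid on expanding domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalousek and Ne\v{c}asov\'a showed that weak solutions of the compressible Navier--Stokes system with a hard--sphere pressure and ill--prepared data approach an incompressible Euler flow as the Mach number and the viscosity vanish and the domain expands to $\eR^3$. We give a short proof of their theorem, with a better rate. The singular pressure is controlled by one test function, which is linear in the density and vanishes at the initial time. The proof needs neither renormalized solutions nor any assumption on how fast the pressure blows up.
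\end{abstract}

\section{Introduction}
A viscous compressible fluid occupying a bounded domain $\Omega\subset\eR^3$ during the time interval $(0,T)$ is described by its density $\rho$ and velocity $u$. With the Mach number $\eps$ and the Reynolds number $\nu^{-1}$, these solve
\begin{equation}\label{NS}
\begin{alignedat}{2}
\tder\rho+\dvr(\rho u)&=0&\quad&\text{in }Q_T=(0,T)\times\Omega,\\
\tder(\rho u)+\dvr(\rho u\otimes u)+\eps^{-2}\nabla p(\rho)&=\nu\dvr\mathbb S(\nabla u)&&\text{in }Q_T,\\
u&=0&&\text{on }(0,T)\times\partial\Omega,\\
(\rho,u)(0,\cdot)&=(\rho_{0,\eps},u_{0,\eps})&&\text{in }\Omega,
\end{alignedat}
\end{equation}
where $\mathbb S(\nabla u)=\mu(\nabla u+(\nabla u)^\top-\frac23\dvr u\,\mathbb I_3)$ with $\mu>0$. The pressure becomes infinite at a maximal density $\bar\rho$:
\begin{equation}\label{Press}
p\in C^1([0,\bar\rho))\cap C^2((0,\bar\rho)),\quad p(0)=0,\quad p'>0\text{ on }(0,\bar\rho),\quad \lim_{z\to\bar\rho_-}p(z)=\infty.
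\end{equation}
Its potential is
\[
P(z)=z\int_{\bar\rho/2}^z\frac{p(y)}{y^2}\,\mathrm dy,\quad P(0)=0,\qquad\text{so that}\quad P''(z)=\frac{p'(z)}z\ \text{ on }(0,\bar\rho).
\]

The model example is the Carnahan--Starling law \cite{CS}. For pressures that blow up fast enough, weak solutions were constructed by Feireisl and Zhang \cite{FZ} and by Feireisl et al.\ \cite{FLM}. Weak--strong uniqueness on the torus is due to Feireisl et al.\ \cite{FLN}, and homogenization was recently studied by Chaudhuri and Oschmann \cite{CO}. For isentropic fluids, the inviscid incompressible limit of weak solutions was established by Masmoudi \cite{Ma}, and on expanding domains by Feireisl et al.\ \cite{FNS}. Tang et al.\ \cite{TWZ} extended the latter result to degenerate viscosities.

Our subject is the theorem of Kalousek and Ne\v{c}asov\'a \cite[Theorem 3.1]{KN} on this limit under the law \eqref{Press}. The difficulty is that $p$ is not bounded by a multiple of $P$ near $\bar\rho$, so the pressure remainder in the relative entropy inequality of \cite{FJN} is not bounded by the relative entropy. Following \cite{FLN}, the proof in \cite{KN} first derives an extended inequality \cite[Theorem 2.1]{KN} containing $p(\rho)b(\rho)$, where $b$ is an unbounded renormalization. This creates seven further remainder terms, most of which are split again and compared with the relative entropy. A separate bound for the mean pressure then closes the Gronwall argument.

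We bypass the extended inequality, because the pressure remainder does not have to be compared with the relative entropy. It is multiplied by the divergence of the acoustic velocity, which is $O(\eps/(\eps+t))$. It is therefore enough that its integral over $(0,\tau)\times\Omega$ be $O(\tau)$ up to a small error. We obtain this in Lemma \ref{Lem:Key} by testing the momentum equation with
\[
\mathcal B(\rho-\rho_{0,\eps}),
\]
where $\mathcal B$ is the Bogovskii operator. In $L^2$, this field is $O(t)$ and its gradient is $O(\eps)$, however large the domain is.

Testing with $\mathcal B$ applied to the density minus its mean is classical, see \cite{FNP,FZ}, and it is how the mean pressure is bounded in \cite{KN}. Our contribution is to subtract the initial density instead and to combine the resulting bound with acoustic decay. The other ingredients are known. The use of dispersion goes back to Ukai \cite{Uk}, and the energy computation follows \cite{Ma,FJN,FNS}. Truncating the Euler flow through a vector potential was used on expanding domains by Kelliher et al.\ \cite{KLN}.

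Section \ref{Sec:Def} contains the notion of solution and two pointwise inequalities. The theorem is stated and proved in Section \ref{Sec:Lim}. The Appendix records the classical facts on the Bogovskii operator and the Euler system that we quote.

\section{Definition of weak solutions and preliminaries}\label{Sec:Def}
We write $B_R=\{x\in\eR^3:|x|<R\}$ and $[g]_0^\tau=g(\tau)-g(0)$. Values at $t=0$ are computed from the initial data.

\begin{Definition}\label{Def}
A finite--energy weak solution of \eqref{NS} is a pair $(\rho,u)$ with $0\le\rho<\bar\rho$ a.e.\ in $Q_T$ and
\begin{gather*}
\rho,\ \rho u\in C_w([0,T];L^2(\Omega)),\qquad u\in L^2(0,T;W^{1,2}_0(\Omega)),\\
\rho|u|^2\in L^\infty(0,T;L^1(\Omega)),\qquad p(\rho)\in L^1(Q_T),
\end{gather*}
which has the following properties.
\begin{itemize}
\item For all $\tau\in[0,T]$ and $\phi\in C^1([0,T];C^1(\overline\Omega))$,
\begin{equation}\label{Cont}
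\Big[\int_\Omega\rho\phi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\big(\rho\tder\phi+\rho u\cdot\nabla\phi\big).
\end{equation}
\item For all $\tau\in[0,T]$ and $\varphi\in C^1_c([0,T]\times\Omega)^3$,
\begin{equation}\label{Mom}
\Big[\int_\Omega\rho u\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big(\rho u\cdot\tder\varphi+\big(\rho u\otimes u-\nu\mathbb S(\nabla u)\big):\nabla\varphi+\frac{p(\rho)}{\eps^2}\dvr\varphi\Big).
\end{equation}
\item For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{En}
\Big[\int_\Omega\Big(\frac12\rho|u|^2+\frac{P(\rho)}{\eps^2}\Big)\Big]_0^\tau+\nu\int_0^\tau\!\!\int_\Omega\mathbb S(\nabla u):\nabla u\le0.
\end{equation}
\end{itemize}
\end{Definition}
The solutions of \cite{FLN,KN} are in addition renormalized, so they belong to this class.

\begin{Remark}\label{Rem:Lsc}
For $V\in C([0,T]\times\overline\Omega)^3$, the relative kinetic energy at a given time is understood in terms of the weakly continuous functions $\rho$ and $\rho u$:
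\[
\int_\Omega\rho|u-V|^2=\int_\Omega\frac{|\rho u-\rho V|^2}{\rho}=\sup_{\xi\in C_c(\Omega)^3}\int_\Omega\big(2(\rho u-\rho V)\cdot\xi-\rho|\xi|^2\big).
\]
As a supremum of continuous functions of time, it is lower semicontinuous on $[0,T]$.
\end{Remark}

Fix a reference density $\varrho\in(0,\bar\rho)$ and put $\delta=\frac13\min\{\varrho,\bar\rho-\varrho\}$. For $g=p$ and $g=P$ we abbreviate
\[
g(z|r)=g(z)-g(r)-g'(r)(z-r).
\]

\begin{Lemma}\label{Lem:Point}
There is $c=c(p,\varrho)$ such that, whenever $z\in[0,\bar\rho)$ and $|r-\varrho|\le\delta$,
\begin{align}
(z-r)^2&\le cP(z|r),\label{Coerc}\\
|p(z|\varrho)|&\le\delta^{-1}\big(p(z)-p(\varrho)\big)(z-r)+c(z-\varrho)^2+c(r-\varrho)^2.\label{Mono}
\end{align}
If also $|z-\varrho|\le\delta$, then $P(z|r)\le c(z-r)^2$.
\end{Lemma}
\begin{proof}
On $J=[\varrho-2\delta,\varrho+2\delta]$ the function $P''$ lies between two positive constants. In the formula
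\[
P(z|r)=(z-r)^2\int_0^1(1-\lambda)P''\big(r+\lambda(z-r)\big)\,\mathrm d\lambda
\]
the integrand is nonnegative. The argument of $P''$ lies in $J$ for $\lambda\le\delta/\bar\rho$, and for all $\lambda$ if $z\in J$. This proves both claims on $P$.

If $z\in J$, then $|p(z|\varrho)|$ and $|p(z)-p(\varrho)||z-r|$ are both at most $c(z-\varrho)^2+c(r-\varrho)^2$, and \eqref{Mono} follows. If $z\notin J$, then $|z-r|\ge\delta$ and $z-r$ has the sign of $p(z)-p(\varrho)$. The first term on the right of \eqref{Mono} then dominates $|p(z)-p(\varrho)|$, and the second dominates $p'(\varrho)|z-\varrho|$.
\end{proof}

\section{Singular limit}\label{Sec:Lim}
Let $D>0$, and let $u_0$ and $\rho^{(1)}_0$ be supported in $B_D$ with
\begin{equation}\label{LimData}
\|u_0\|_{C^4(\eR^3)}+\|\rho_0^{(1)}\|_{C^4(\eR^3)}\le D.
\end{equation}
Denote the Helmholtz projection by $H$. The target flow is the solution of
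\begin{equation}\label{Euler}
\tder v+v\cdot\nabla v+\nabla\Pi=0,\quad\dvr v=0,\quad v(0)=v_0=H(u_0)
\end{equation}
on $[0,T_{max})\times\eR^3$, see Lemma \ref{Lem:Eul}. Put $a=\sqrt{p'(\varrho)}$ and $\kappa=a^2/\varrho=P''(\varrho)$. The oscillations are described by the acoustic system on $\eR^3$,
\begin{equation}\label{Ac}
\begin{gathered}
\eps\tder s+\varrho\Delta\Psi=0,\qquad\eps\tder\nabla\Psi+\kappa\nabla s=0,\\
s(0)=\rho_0^{(1)},\qquad\nabla\Psi(0)=\nabla\Psi_0=u_0-v_0.
\end{gathered}
\end{equation}
The fluid occupies a domain $\Omega=\Omega_R$ such that
\begin{equation}\label{Dom}
B_R\subset\Omega_R\subset B_{2R}\quad\text{and }\Omega_R\text{ is star--shaped with respect to }B_R.
\end{equation}

\begin{Theorem}\label{Thm}
Assume \eqref{Press} and \eqref{LimData}, and let $T\in(0,T_{max})$. There are $\eps_1\in(0,1]$ and $c>0$, depending only on $p,\mu,\varrho,D,T$ and $\|v\|_{C([0,T];W^{4,2}(\eR^3))}$, with the following property. Let $\eps\in(0,\eps_1)$, $\nu>0$ and
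\begin{equation}\label{Rad}
R>D+\frac{\sqrt{p'(\varrho)}}\eps T.
\end{equation}
Let $\Omega_R$ satisfy \eqref{Dom}, and let $(\rho,u)$ be a finite--energy weak solution of \eqref{NS} in $\Omega_R$ whose data obey
\begin{equation}\label{Data}
\rho_{0,\eps}=\varrho+\eps\rho^{(1)}_{0,\eps},\qquad\|u_{0,\eps}\|_{L^2(\eR^3)}+\|\rho^{(1)}_{0,\eps}\|_{L^2(\eR^3)}+\|\rho^{(1)}_{0,\eps}\|_{L^\infty(\eR^3)}\le D.
\end{equation}
Then, for every $\tau\in[0,T]$,
\begin{equation}\label{Fin}
\begin{split}
&\int_{\Omega_R}\rho|u-\nabla\Psi-v|^2(\tau,\cdot)+\Big\|\frac{\rho(\tau,\cdot)-\varrho}\eps-s(\tau,\cdot)\Big\|^2_{L^2(\Omega_R)}\\
&\qquad\le c\Big(\nu+\eps^{\frac43}\nu^{-1}+\|u_{0,\eps}-u_0\|^2_{L^2(\Omega_R)}+\|\rho^{(1)}_{0,\eps}-\rho^{(1)}_0\|^2_{L^2(\Omega_R)}\Big).
\end{split}
\end{equation}
\end{Theorem}

\begin{Corollary}
In the setting of Theorem \ref{Thm}, let $\eps\to0$, $\nu\to0$ and $\eps^{4/3}\nu^{-1}\to0$, and let $(\rho^{(1)}_{0,\eps},u_{0,\eps})\to(\rho^{(1)}_0,u_0)$ in $L^2(\eR^3)$. Then the left-hand side of \eqref{Fin} tends to zero uniformly on $[0,T]$.
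\end{Corollary}

\begin{Remark}
Theorem \ref{Thm} contains \cite[Theorem 3.1]{KN}. The domains considered there are star--shaped with respect to $B_R$ and lie in $B_{R+D}\subset B_{2R}$. The bound stated there has
\[
\eps^\alpha+R^{-1}+\nu+\eps^2(1+R^{-2})+\eps\nu^{-1},\qquad\alpha\in(0,1),
\]
in place of the smaller quantity $\nu+\eps^{4/3}\nu^{-1}$, and it is multiplied by an exponential factor larger than one. The constant written $c(D,T)$ in \cite{KN} also depends on the fluid and on norms of $v$. A force is displayed in the scaled system of \cite{KN}, but the limit system and the proof there take it to be zero, as we do.

The Gronwall estimate in the proof in \cite{KN} carries a further term $(\eps R)^{-1}$, and \cite[Corollary 3.1]{KN} assumes $\eps R\to\infty$. No such term arises here, thanks to a solenoidal corrector.
\end{Remark}

The proof occupies the four subsections below. The first two construct the comparison velocity, the third bounds the pressure, and the last applies the Gronwall lemma. The letter $c$ denotes constants with the dependence allowed in the theorem. We write $\Omega=\Omega_R$ and use $\|\cdot\|_q$ for the spatial $L^q$ norm at a fixed time. It is taken over $\Omega$ for expressions containing $\rho$ or $u$, and over $\eR^3$ otherwise. We set
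\[
\gamma=\nu+\eps^{\frac43}\nu^{-1},\qquad\theta(t)=\frac\eps{\eps+t}.
\]
Since $\eps\le1$, $\theta(t)\le(\eps/t)^{2/3}$ and $\gamma\ge2\eps^{2/3}$, we have
\begin{equation}\label{Theta}
\eps\le c\theta\ \text{ on }[0,T],\qquad\eps+\int_0^T\theta\le c\gamma.
\end{equation}

\subsection{Acoustic system}
The solution of \eqref{Ac} belongs to $C([0,T];W^{4,2})\cap C^1([0,T];W^{3,2})$ and conserves the quantity $a^2\|s\|^2_{W^{4,2}}+\varrho^2\|\nabla\Psi\|^2_{W^{4,2}}$. This gives the first of the estimates
\begin{equation}\label{AcEst}
\|s\|_{W^{4,2}}+\|\nabla\Psi\|_{W^{4,2}}\le c,\qquad\|s\|_{W^{1,\infty}}+\|\nabla\Psi\|_{W^{1,\infty}}\le c\theta.
\end{equation}
The second is the usual decay of waves in $\eR^3$, which we verify for our data. Each component $W$ of $s,\nabla s,\nabla\Psi,\nabla^2\Psi$ solves $\eps^2\tder^2W=a^2\Delta W$. With $\ell=at/\eps$, Kirchhoff's formula reads
\[
W(t,x)=\frac1{4\pi\ell^2}\int_{|y-x|=\ell}\big(W(0,y)+\nabla W(0,y)\cdot(y-x)+t\,\tder W(0,y)\big)\,\mathrm dS(y).
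\]
Let $N(x)=(4\pi|x|)^{-1}$. From $\Psi_0=-\dvr(N*u_0)$ and \eqref{LimData} we get
\[
\big(|W|+|\nabla W|+\eps|\tder W|\big)(0,y)\le c(1+|y|)^{-3}.
\]
The part of any sphere inside $B_{2^j}$ has area at most $c4^j$. Summing over $j\ge0$ shows that the integral of $(1+|y|)^{-3}$ over a sphere of radius $\ell$ is at most $c$, and trivially it is at most $4\pi\ell^2$. Hence $|W|\le c(1+\ell)\min\{1,\ell^{-2}\}\le c\theta$.

The Cauchy data of $s$ are supported in $B_D$. The same formula and the second equation of \eqref{Ac} therefore give
\begin{equation}\label{Supp}
s=0,\quad\nabla\Psi=\nabla\Psi_0\qquad\text{for }t\in[0,T],\ |x|>D+aT/\eps.
\end{equation}
We now put $L=D+T\|v\|_{L^\infty((0,T)\times\eR^3)}$. By \eqref{AcEst} and \eqref{Rad}, we can fix $\eps_1\le1$ so that $\eps<\eps_1$ implies
\begin{equation}\label{Eps}
\eps D\le\delta,\qquad\eps|s|\le\delta,\qquad R\ge4L+1.
\end{equation}

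\subsection{Correctors}
The initial vorticity $\curl v_0=\curl u_0$ is supported in $B_D$. The support of the vorticity moves with the flow, so it stays in $B_L$ up to time $T$. By the Biot--Savart law,
\[
v-v_0=\curl A,\qquad A=N*\curl(v-v_0).
\]
The field $\curl(v-v_0)$ is solenoidal and compactly supported, so its integral vanishes. The same holds for its time derivative. Consequently
\[
|\nabla^kA|+|\nabla^k\tder A|\le c|x|^{-2-k}\qquad\text{for }|x|\ge2L,\ k=0,1,2.
\]
Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, let $\chi_R(x)=\chi(x/R)$, and define
\[
w=\curl\big((\chi_R-1)A\big).
\]
This corrector vanishes in $B_{R/2}\supset B_{2L}$, and $|w|+|\nabla w|+|\tder w|\le c|x|^{-3}$ elsewhere. Thus, by \eqref{Rad},
\begin{equation}\label{Corr}
\|w\|_{W^{1,2}}+\|w\|_{W^{1,\infty}}+\|\tder w\|_2\le cR^{-\frac32}\le c\eps.
\end{equation}
Our comparison velocity is
\[
U=v+\nabla\Psi+w=u_0+(\nabla\Psi-\nabla\Psi_0)+\curl(\chi_RA).
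\]
By the second expression, \eqref{Supp} and \eqref{Rad}, $U$ vanishes outside a compact subset of $B_R$, and $U(0)=u_0$. By the first, $U\in C^1([0,T];C^1(\overline\Omega))$ and
\begin{equation}\label{UEst}
\dvr U=\Delta\Psi,\qquad\|U\|_{W^{1,2}}+\|U\|_{W^{1,\infty}}\le c,\qquad\|U-v\|_{W^{1,\infty}}\le c\theta.
\end{equation}
Adding \eqref{Euler} and the second equation of \eqref{Ac}, divided by $\eps$, we find
\begin{equation}\label{UEq}
\tder U+U\cdot\nabla U+\eps^{-1}\nabla\Phi=F,
\end{equation}
where
\[
\Phi=\kappa s+\eps\Pi,\qquad F=\tder w+U\cdot\nabla(U-v)+(U-v)\cdot\nabla v.
\]
Estimates \eqref{AcEst}, \eqref{Corr}, \eqref{UEst} and Lemma \ref{Lem:Eul} yield
\begin{equation}\label{FEst}
\|F\|_2+\|\nabla\Phi\|_\infty\le c\theta.
\end{equation}

\subsection{Uniform estimates}
Mass is conserved by \eqref{Cont}, so $P(\rho)$ may be replaced by $P(\rho|\varrho)$ in \eqref{En}. The initial energy is then bounded by \eqref{Data}, \eqref{Eps} and Lemma \ref{Lem:Point}. Integration by parts gives $\int_\Omega\mathbb S(\nabla u):\nabla u\ge\mu\|\nabla u\|_2^2$. Writing $\sigma=(\rho-\varrho)/\eps$ and using \eqref{Coerc} and $\rho<\bar\rho$, we obtain
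\begin{equation}\label{Unif}
\|\sqrt\rho u\|_2+\|\rho u\|_2+\|\sigma\|_2\le c\ \text{ a.e.\ in }(0,T),\qquad\nu\int_0^T\|\nabla u\|_2^2\le c.
\end{equation}
By weak continuity, the bounds on $\rho u$ and $\sigma$ hold at every time. Interpolation and the Sobolev inequality, whose constant does not depend on $\Omega$, give
\begin{equation}\label{Conv}
\|\rho u\otimes u\|_2\le\|\sqrt\rho u\|_2^{\frac12}\|\sqrt\rho u\|_6^{\frac32}\le c\|\nabla u\|_2^{\frac32}.
\end{equation}
The next lemma is the only place where the singularity of the pressure needs attention.

\begin{Lemma}\label{Lem:Key}
For every $\tau\in[0,T]$,
\[
G(\tau):=\eps^{-2}\int_0^\tau\!\!\int_\Omega|p(\rho|\varrho)|\le c(\tau+\gamma).
\]
\end{Lemma}
\begin{proof}
Extend $\rho-\rho_{0,\eps}$ and $\rho u$ by zero outside $\Omega$. Test functions in \eqref{Cont} need not vanish on $\partial\Omega$, so
\[
\rho(t)-\rho_{0,\eps}=-\dvr\int_0^t\rho u\qquad\text{in }\mathcal D'(\eR^3).
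\]
With the operator $\mathcal B$ of Lemma \ref{Lem:Bog}, set
\[
\varphi(t)=\mathcal B(\rho(t)-\rho_{0,\eps})=-\int_0^t\mathcal B\dvr(\rho u).
\]
That lemma and \eqref{Unif} imply
\begin{equation}\label{Phi}
\dvr\varphi=\rho-\rho_{0,\eps},\qquad\|\nabla\varphi\|_2\le c\eps,\qquad\|\tder\varphi\|_2\le c,\qquad\|\varphi(t)\|_2\le ct.
\end{equation}

We check that $\varphi$ may be used in \eqref{Mom}. Let $\lambda_n=1+1/n$. By \eqref{Dom}, $\lambda_n^{-1}\overline\Omega$ is a compact subset of $\Omega$. Let $\varphi_n$ be the mollification in $x$ of $\varphi(t,\lambda_nx)$, with a radius smaller than $1/n$ and than the distance of this set from $\partial\Omega$. Since $\tder\varphi\in C_w([0,T];L^2)$, we have $\varphi_n\in C_c^1([0,T]\times\Omega)^3$. At each time, $\varphi_n\to\varphi$ in $W^{1,2}$ and $\tder\varphi_n\to\tder\varphi$ in $L^2$, with bounds uniform in $t$ and $n$. By \eqref{Unif} and \eqref{Conv}, all terms of \eqref{Mom} without the pressure pass to the limit. So does the pressure term, because $p(\rho)\in L^1(Q_T)$, $|\dvr\varphi_n|\le2\bar\rho$ and $\dvr\varphi_n\to\dvr\varphi$ in measure.

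As $\int_\Omega\dvr\varphi=0$, we may subtract $p(\varrho)$ from the pressure. Then \eqref{Unif}--\eqref{Phi} and the Young inequality give
\begin{align*}
\eps^{-2}\int_0^\tau\!\!\int_\Omega&\big(p(\rho)-p(\varrho)\big)(\rho-\rho_{0,\eps})\\
&=\int_\Omega(\rho u\cdot\varphi)(\tau)-\int_0^\tau\!\!\int_\Omega\Big(\rho u\cdot\tder\varphi+\big(\rho u\otimes u-\nu\mathbb S(\nabla u)\big):\nabla\varphi\Big)\\
&\le c\tau+c\int_0^\tau\Big(\eps\|\nabla u\|_2^{\frac32}+\eps\nu\|\nabla u\|_2\Big)\\
&\le c\tau+c\big(\eps^{\frac43}+\eps^2\nu^2\big)\int_0^\tau\|\nabla u\|_2^2\le c(\tau+\gamma).
\end{align*}
It remains to integrate \eqref{Mono} with $z=\rho$ and $r=\rho_{0,\eps}$. After division by $\eps^2$, its two quadratic terms contribute at most $c\tau$, by \eqref{Unif} and \eqref{Data}.
\end{proof}

Since $\theta'\le0$, $\theta(0)=1$ and $G(0)=0$, the lemma and \eqref{Theta} yield
\begin{equation}\label{Weighted}
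\begin{split}
\int_0^T\theta G'=\theta(T)G(T)-\int_0^T\theta'G&\le c\Big(\theta(T)(T+\gamma)-\int_0^T\theta'(t)(t+\gamma)\,\mathrm dt\Big)\\
&=c\Big(\gamma+\int_0^T\theta\Big)\le c\gamma.
\end{split}
\end{equation}

\subsection{Convergence}
Let $r=\varrho+\eps s$, so that $|r-\varrho|\le\delta$ and $\rho-r=\eps(\sigma-s)$. We use the relative entropy $\mathcal E$ and a variant $\mathcal F$ whose evolution is easier to compute:
\begin{align*}
\mathcal E&=\int_\Omega\Big(\frac12\rho|u-U|^2+\frac{P(\rho|r)}{\eps^2}\Big),\\
\mathcal F&=\int_\Omega\Big(\frac12\rho|u-U|^2+\frac{P(\rho|\varrho)}{\eps^2}-(\sigma-s)\Phi-\frac\kappa2s^2\Big).
\end{align*}
Since $P\in C^3((0,\bar\rho))$ and $P''(\varrho)=\kappa$, Taylor's formula gives
\begin{align*}
P(\rho|\varrho)-P(\rho|r)&=P(r|\varrho)+\big(P'(r)-P'(\varrho)\big)(\rho-r)\\
&=\eps^2\Big(\frac\kappa2s^2+\kappa s(\sigma-s)\Big)+O\big(\eps^3s^2(|s|+|\sigma-s|)\big).
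\end{align*}
The norms $\|s\|_\infty$, $\|s\|_2$, $\|\sigma\|_2$ and $\|\Pi\|_2$ are bounded. Hence, at $t=0$ and for a.a.\ $t$,
\begin{equation}\label{EF}
|\mathcal E-\mathcal F|\le c\eps.
\end{equation}

Take \eqref{En} with $P(\rho|\varrho)$ in place of $P(\rho)$, add \eqref{Cont} with $\phi=\frac12|U|^2$, and subtract \eqref{Mom} with $\varphi=U$. As $\int_\Omega\dvr U=0$, we get for a.a.\ $\tau$
\begin{equation}\label{First}
\begin{split}
\Big[\int_\Omega\Big(\frac12\rho|u-U|^2+\frac{P(\rho|\varrho)}{\eps^2}\Big)\Big]_0^\tau&\le\int_0^\tau\!\!\int_\Omega\Big(\rho(U-u)\cdot(\tder U+u\cdot\nabla U)\\
&\quad+\nu\mathbb S(\nabla u):\nabla(U-u)-\frac{p(\rho)-p(\varrho)}{\eps^2}\Delta\Psi\Big).
\end{split}
\end{equation}
Next, test the continuity equation and the equation $\eps\tder s+\varrho\dvr U=0$ with $\Phi$. The difference of the results is
\[
\Big[\int_\Omega(\sigma-s)\Phi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big((\sigma-s)\tder\Phi+\frac{\rho u-\varrho U}{\eps}\cdot\nabla\Phi\Big).
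\]
We have $\rho u-\varrho U=\rho(u-U)+\eps\sigma U$ and $\kappa\tder s=-\eps^{-1}p'(\varrho)\Delta\Psi$. Moving the term $-\kappa s\tder s$ to the left, we obtain
\begin{equation}\label{Second}
\begin{split}
\Big[\int_\Omega\Big((\sigma-s)\Phi+\frac\kappa2s^2\Big)\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\Big(\frac{\rho(u-U)}\eps\cdot\nabla\Phi-\frac{p'(\varrho)(\rho-\varrho)}{\eps^2}\Delta\Psi\\
&\qquad\qquad+\sigma U\cdot\nabla\Phi+\eps(\sigma-s)\tder\Pi\Big).
\end{split}
\end{equation}
Subtract \eqref{Second} from \eqref{First} and insert \eqref{UEq}. The terms containing $\eps^{-1}\nabla\Phi$ cancel, leaving
\[
[\mathcal F]_0^\tau\le\int_0^\tau(I_1+I_2+I_3+I_4),
\]
where
\begin{alignat*}{2}
I_1&=-\int_\Omega\rho(u-U)\otimes(u-U):\nabla U&&\le c\,\mathcal E,\\
I_2&=\int_\Omega\big(\rho(U-u)\cdot F-\sigma U\cdot\nabla\Phi-\eps(\sigma-s)\tder\Pi\big)\ &&\le c\theta,\\
I_3&=\nu\int_\Omega\mathbb S(\nabla u):\nabla(U-u)\le\frac\nu4\int_\Omega\mathbb S(\nabla U):\nabla U&&\le c\nu,\\
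I_4&=-\eps^{-2}\int_\Omega p(\rho|\varrho)\Delta\Psi&&\le c\theta G'.
\end{alignat*}
The bound on $I_1$ follows from \eqref{UEst}. For $I_2$ we used \eqref{FEst}, $\eps\le c\theta$, and the $L^2$ bounds on $\rho u$, $U$, $\sigma$, $s$ and $\tder\Pi$. For $I_3$ we used \eqref{UEst} and the fact that the bilinear form $\mathbb S(X):Y$ is symmetric and positive semidefinite. The bound on $I_4$ follows from \eqref{AcEst}.

By \eqref{Theta}, \eqref{Weighted} and \eqref{EF}, we conclude that
\[
\mathcal E(\tau)\le\mathcal E(0)+c\gamma+c\int_0^\tau\mathcal E\qquad\text{for a.a.\ }\tau\in(0,T).
\]
The function $\mathcal E$ is essentially bounded by \eqref{En} and \eqref{EF}, so the Gronwall lemma gives $\mathcal E\le c(\mathcal E(0)+\gamma)$ a.e. Since $U(0)=u_0$, Lemma \ref{Lem:Point} yields
\[
\mathcal E(0)\le c\|u_{0,\eps}-u_0\|^2_{L^2(\Omega)}+c\|\rho^{(1)}_{0,\eps}-\rho^{(1)}_0\|^2_{L^2(\Omega)}.
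\]
By \eqref{Coerc} and \eqref{Corr}, the left-hand side of \eqref{Fin} is at most
\[
c\,\mathcal E(\tau)+2\bar\rho\|w(\tau)\|_2^2\le c\,\mathcal E(\tau)+c\gamma.
\]
This proves \eqref{Fin} for a.a.\ $\tau$. Its left-hand side is lower semicontinuous in $\tau$, by Remark \ref{Rem:Lsc} and the weak continuity of $\rho$. Hence \eqref{Fin} holds for every $\tau\in[0,T]$, and Theorem \ref{Thm} is proved.\qed

\section{Appendix}
We use the integral operator of Bogovskii \cite{Bo} in the form given by Costabel and McIntosh \cite[Section 3, in particular Corollary 3.4]{CM}. Fix $\omega\in C_c^\infty(B_1)$ with $\int\omega=1$. There is a linear operator $\mathcal B_1$ on compactly supported distributions in $\eR^3$, determined by $\omega$ alone, with two properties:
\begin{itemize}
\item $\dvr\mathcal B_1g=g-\omega\int g$.
\item For every $k\in\eR$ and every bounded domain $O$ star--shaped with respect to $B_1$, it maps the elements of $W^{k,2}(\eR^3)$ supported in $\overline O$ boundedly to elements of $W^{k+1,2}(\eR^3)^3$ supported in $\overline O$.
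\end{itemize}
Rescaling gives bounds that are uniform in $R$.

\begin{Lemma}\label{Lem:Bog}
Let $\Omega=\Omega_R$ satisfy \eqref{Dom}, and set $(\mathcal Bg)(x)=R\,\big(\mathcal B_1[g(R\,\cdot)]\big)(x/R)$. Let $g\in L^2(\Omega)$ with $\int_\Omega g=0$ and $h\in L^2(\Omega)^3$ be extended by zero to $\eR^3$. Then $\mathcal Bg\in W^{1,2}(\eR^3)^3$ and $\mathcal B\dvr h\in L^2(\eR^3)^3$ are supported in $\overline\Omega$, and
\[
\dvr\mathcal Bg=g,\qquad\|\nabla\mathcal Bg\|_2\le c\|g\|_2,\qquad\|\mathcal B\dvr h\|_2\le c\|h\|_2
\]
with an absolute constant $c$.
\end{Lemma}
\begin{proof}
All assertions are invariant under dilations, so let $R=1$. The choice $O=\Omega$ gives the supports. The choice $O=B_2$, with $k=0$ and $k=-1$, gives the two bounds.
\end{proof}

The last lemma is the local existence theorem of Kato \cite{Ka}; see also \cite[Chapter 3]{MB}.

\begin{Lemma}\label{Lem:Eul}
For solenoidal $v_0\in W^{4,2}(\eR^3)^3$ there is $T_{max}>0$ such that the Euler system with initial value $v_0$ has a unique solution
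\[
v\in C([0,T_{max});W^{4,2}(\eR^3)^3)\cap C^1([0,T_{max});W^{3,2}(\eR^3)^3),
\]
with pressure $\Pi=(-\Delta)^{-1}\dvr\dvr(v\otimes v)$.
\end{Lemma}
Here $\tder v=-H(v\cdot\nabla v)$, the operators $H$ and $(-\Delta)^{-1}\dvr\dvr$ are bounded Fourier multipliers, and $W^{3,2}(\eR^3)$ is an algebra. For $T<T_{max}$, the norms of $v$ and $\Pi$ in $C^1([0,T];W^{3,2})$, and hence in $C^1([0,T];C^1_b)$, are therefore bounded in terms of $\|v\|_{C([0,T];W^{4,2})}$.

\end{document}
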